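# Excitation energy in the Mott insulator to superfluid quench beyond the truncated Wigner approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quench from the Mott insulator to the superfluid is studied for the exact quantum dynamics of the Bose-Hubbard model, on a fixed finite lattice with a large filling $n$. For a linear ramp of the hopping $J$, with a quench time $\tau_Q$ that is any power of $n$ between $0$ and $3$, we prove that the excitation energy is at least of order $J^{1/2}\tau_Q^{-1/3}$. On open chains this is also an upper bound, up to a logarithmic factor. In any dimension, for generic hopping amplitudes, the same two-sided law holds for the energy in excess of that of the frozen vortices and currents. The frozen part, when present, does not decay with $\tau_Q$. For a ramp $J\propto t^r$ the exponent is $r/(r+2)$. A trap is allowed, and no thermalization is assumed.

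## 1. Introduction

A lattice gas ramped out of a Mott insulator does not arrive in the superfluid ground state, and the energy left behind limits the use of such ramps in quantum simulation. The Kibble-Zurek mechanism [1] suggests that this energy falls off as a power of the quench time $\tau_Q$. A power close to $1/3$ was measured in a three-dimensional optical lattice in Ref. [2]. For a large filling $n$, this exponent had been predicted for a ring in Ref. [3]. In Refs. [4,5] Dziarmaga, Tylutki and Zurek obtained $E\simeq J^{1/2}\tau_Q^{-1/3}$ in one, two and three dimensions, and found the same exponent in a trap. Their argument assumes the truncated Wigner approximation (TWA), an impulse-adiabatic crossover and local thermal equilibrium, and it is supported by TWA simulations. In Ref. [6] they found, again in the TWA, that the winding number of a ring saturates in slow quenches, and they estimated that a semiclassical description requires $\tau_Q\ll n^3$. The exact few-site number variances reported there depart from the TWA already at $\tau_Q\propto n$. Later studies [7] concentrated on low fillings. To our knowledge, the $1/3$ law has not been proved either in the TWA or for the Schrödinger equation.

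Here we remove all three assumptions for a fixed finite lattice. We prove the law for the exact dynamics, almost up to $\tau_Q=n^3$, and identify the part of the energy that obeys it.

Several ingredients have known precursors. Power-law decay under a vanishing friction was studied for classical systems in Ref. [8], and quantized versions of such dynamics are used in optimization [9]. Adding a virial term to the energy is a standard device for damped systems [10]. Logarithmic limits on quantum concentration near unstable orbits appear in Refs. [11]. We derive the time-dependent estimate that we need from the growth of a commutator, using the positive commutator idea of Refs. [12]. Nonlinear Kibble-Zurek ramps were considered in Refs. [13].

## 2. The Bose-Hubbard model

On a connected lattice of $N\ge2$ sites, with bond weights $w_{ij}>0$, let

$$H=-J\sum_{\langle ij\rangle}w_{ij}(a_i^\dagger a_j+a_j^\dagger a_i)+\frac1{2n}\sum_i a_i^\dagger a_i^\dagger a_ia_i+\sum_iV_ia_i^\dagger a_i .\tag{1}$$

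We write the trap as $V_i=\mu-\rho_i^{\rm M}$, with a fixed profile $\rho_i^{\rm M}>0$ such that the numbers $n\rho_i^{\rm M}$ are integers. The uniform system has $\rho_i^{\rm M}=1$. The initial state is the Mott state with $n\rho_i^{\rm M}$ atoms on site $i$. In its particle-number sector, with $\rho_i=a_i^\dagger a_i/n$ and a constant dropped,

$$\frac Hn=\tfrac12|\rho-\rho^{\rm M}|^2+JK,\qquad K=-\frac1n\sum_{\langle ij\rangle}w_{ij}(a_i^\dagger a_j+a_j^\dagger a_i).\tag{2}$$

The quench starts at $t=0$ and has the form

$$J=(t/\tau_Q)^r,\qquad r>0,\qquad \alpha=\frac r{r+2}.\tag{3}$$

Thus $\alpha=1/3$ for the linear ramp. We fix any $\delta>0$ and $J_f>0$ and consider sufficiently large $n$, with

$$n^\delta\le\tau_Q^\alpha\le n^{1-\delta},\qquad C\tau_Q^{-2\alpha}\le J\le J_f .\tag{4}$$

Positive constants $c,C$ may change from line to line. They depend on the lattice, the trap, $r$, $\delta$ and $J_f$, but never on $n$, $\tau_Q$ or $J$.

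We represent the Fock state with occupations $n\rho^{\rm M}+\nu$ by the function $e^{i\nu\cdot\theta}$. Since $\sum\nu_i=0$, it lives on the torus of phases modulo a global rotation. The Gross-Pitaevskii (GP) energy is $\frac12|\rho-\rho^{\rm M}|^2+Jk(\theta,\rho)$, where

$$k(\theta,\rho)=-2\sum_{\langle ij\rangle}w_{ij}\sqrt{\rho_i\rho_j}\cos(\theta_i-\theta_j),\qquad U(\theta)=k(\theta,\rho^{\rm M}).\tag{5}$$

Its minimum $E_0(J)$ is at $\theta=0$, $\rho=\rho^*(J)$. The profile $\rho^*$ is unique by strict convexity. It is positive because the square root has infinite slope at zero, and it is smooth in $J\ge0$ by the implicit function theorem. The stationarity condition $\rho_i^*-\rho_i^{\rm M}-J\sum_jw_{ij}(\rho_j^*/\rho_i^*)^{1/2}={\rm const}$ gives the identity

$$\frac Hn=E_0+\tfrac12|\rho-\rho^*|^2+J\sum_{\langle ij\rangle}w_{ij}\sqrt{\rho_i^*\rho_j^*}\,B_{ij}^\dagger B_{ij},\qquad B_{ij}=\frac{a_i}{\sqrt{n\rho_i^*}}-\frac{a_j}{\sqrt{n\rho_j^*}}.\tag{6}$$

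Its classical version shows that the GP minimum is nondegenerate.

A nondegenerate local minimum $\theta_m\ne0$ of $U$ will be called a *metastable state*. For $J$ below a small constant $J_0$, which defines the Josephson regime, it continues to a local minimum of the GP energy, with value $E_m(J)$. Choose smooth functions $0\le\chi_m(\theta)\le1$, equal to one near $\theta_m$, with sufficiently small disjoint supports. Then $P_m=\langle\chi_m\rangle$ is the probability of finding the phases near $\theta_m$. The excitation energy and its phonon part are

$$\Delta E=\frac{\langle H\rangle-E_{\rm GS}}n,\qquad E_{\rm ph}=\Delta E-\sum_{m\ne0}P_m(E_m-E_0),\tag{7}$$

where $E_{\rm GS}$ is the exact ground state energy. We call the lattice *nondegenerate* if all critical points of $U$ are nondegenerate. Section 9 shows that this holds for all open chains and, on any lattice, for almost all weights.

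We shall prove three statements in the range (4). On every lattice,

$$\Delta E\ge c\,J^{1/2}\tau_Q^{-\alpha}.\tag{8}$$

On every nondegenerate lattice, for $J\le J_0$,

$$\boxed{\,c\,J^{1/2}\tau_Q^{-\alpha}\le E_{\rm ph}\le J^{1/2}\tau_Q^{-\alpha}(\ln n)^C.\,}\tag{9}$$

If such a lattice has no metastable state, as is the case for an open chain, then $E_{\rm ph}=\Delta E$ and (9) holds up to $J_f$. Finally, on every lattice that has a metastable state,

$$\Delta E\ge cJ .\tag{10}$$

## 3. The semiclassical method

Put

$$\sigma=J^{1/2},\quad s=\ln\sigma,\quad u=\int_0^t\sigma\,dt',\quad h=\frac1{n\sigma},\quad p=\frac{\rho-\rho^{\rm M}}\sigma=-ih\nabla_\theta .$$

Then $\sigma=[(r+2)u/2\tau_Q]^\alpha$ and $ds=\alpha\,du/u$. The Schrödinger equation reads exactly

$$ih\,\partial_u\psi=\mathcal E\psi,\qquad \mathcal E=\tfrac12|p|^2+K,\qquad\partial_s\mathcal E=-|p|^2.\tag{11}$$

The scale $J^{1/2}\tau_Q^{-\alpha}$ is a constant multiple of $Ju^{-\alpha}$, so our goal is a decay like $u^{-\alpha}$ for $\mathcal E$. For $u\ge1$ we have $c/n\le h\le Cn^{-\delta}u^{-\alpha}$. The variable $s$ runs over an interval of length $O(\ln n)$, and $u$ is at most a power of $n$. Terms $O(h^\infty)$, meaning smaller than every power of $h$, therefore stay negligible after integration over the whole quench.

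The Weyl symbol of $K$ is $k(\theta,\rho+1/2n)$, which is singular at empty sites. Choose $\rho_c>0$ with $\rho_i^*(J)\ge4\rho_c$ for all $J\le J_f$. From now on we replace the square roots in $k$ by a smooth, compactly supported function that agrees with them on $[\rho_c,1+\sum\rho_i^{\rm M}]$. This defines an auxiliary operator $\tilde{\mathcal E}$ with symbol $e+O(h)$, where

$$e(z;\sigma)=\tfrac12|p|^2+k(\theta,\rho^{\rm M}+\sigma p),\qquad z=(\theta,p).$$

The state $\psi$ always evolves with the true $\mathcal E$, in which $K$ is extended by zero to negative occupations.

We use the following standard properties of the Weyl quantization ${\rm Op}$ [14], with $\{a,b\}=\partial_\theta a\cdot\partial_pb-\partial_pa\cdot\partial_\theta b$.

1. Symbols bounded together with their derivatives give bounded operators. They obey ${\rm Op}(a){\rm Op}(b)={\rm Op}(ab)+O(h)$ and $[{\rm Op}(a),{\rm Op}(b)]=ih\,{\rm Op}\{a,b\}+O(h^2)$. The product is $O(h^\infty)$ if the supports are separated. One symbol may grow polynomially if the other has compact support.
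2. For smooth, compactly supported $g$, the operator $g(\tilde{\mathcal E})$ has an expansion in $h$ that starts with ${\rm Op}(g(e))$, with all terms supported in $e^{-1}({\rm supp}\,g)$. Differentiating the Helffer-Sjöstrand resolvent formula gives $\partial_sg(\tilde{\mathcal E})=g'(\tilde{\mathcal E})\partial_s\tilde{\mathcal E}+O(h)$.
3. If the derivatives of $a$ of order two and higher are bounded, then $\langle{\rm Op}(a)\rangle=\overline a+O(h)$. The overline is the average over the Husimi distribution of the exact state, which is a probability distribution.

Each remainder is controlled by finitely many derivatives of the symbols. When these derivatives, or the inverse separations of supports, grow like powers of $\ln n$, the remainder gains only a power of $\ln n$. We write $\tilde O$ for bounds up to such a factor.

Let $0\le\beta(\rho)\le1$ be smooth, equal to one if some $\rho_i\le2\rho_c$, and zero if all $\rho_i\ge3\rho_c$. The bounded operator $\mathcal E-\tilde{\mathcal E}$ connects only Fock states with $\beta=1$. Hence

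$$\langle\mathcal E\rangle=\overline e+O(h+\overline\beta),\qquad \frac{E_{\rm GS}}{nJ}=e_0+O(h),\tag{12}$$

where $e_m=E_m/J$. In the second formula, the lower bound follows from (6) and the upper bound from a coherent state at the GP minimum.

We now construct a balance law. Let $\Phi$ be a constant plus finitely many terms $g(e-E(\sigma))$, with $g$ and $E$ smooth and $g$ compactly supported. A term may be restricted to an isolated well of $e$, and all terms must be supported away from the support of $\beta$. Define $\hat\Phi$ by replacing $e$ with $\tilde{\mathcal E}$. A restricted term is multiplied on both sides by a cutoff that equals one near its support and varies only where $g$ vanishes. Properties 1 and 2 give $[\mathcal E,\hat\Phi]=O(h^\infty)$, and so

$$\frac d{ds}\langle\hat\Phi\rangle=-\overline{\mathcal D\Phi}+O(h),\qquad\mathcal D=p\cdot\partial_p-\sigma\partial_\sigma,\qquad\mathcal De=|p|^2 .$$

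For a real symbol $x(z;\sigma)$ with compact support away from that of $\beta$, properties 1 and 3 give

$$\frac d{du}\langle{\rm Op}(x)\rangle=\overline{\{x,e\}}+O(\varepsilon),\qquad\varepsilon=h+\frac1u .$$

Consequently $I=\langle\hat\Phi\rangle+(\alpha/u)\langle{\rm Op}(x)\rangle$ satisfies

$$I=\overline\Phi+O(\varepsilon),\qquad\frac{dI}{ds}=-\overline\Gamma+O(\varepsilon),\qquad\Gamma=\mathcal D\Phi-\{x,e\}.\tag{13}$$

This holds throughout the quench, because it never compares $\psi$ with classical trajectories. Since $\sigma h=1/n$ and $\alpha<1$, the errors accumulated after any $u_1\ge1$ obey

$$\int_{u_1}^u\sigma\varepsilon\,ds\le C\left(\frac{\ln n}n+\frac{\sigma(u_1)}{u_1}\right).\tag{14}$$

## 4. The impulse stage

Classical trajectories are needed only for bounded $u$. With $t'=t/\tau_Q^\alpha$ and $p'=\tau_Q^\alpha(\rho-\rho^{\rm M})$, the Hamiltonian becomes $\frac12|p'|^2+t'^rK$, with Planck constant $\tau_Q^\alpha/n\to0$. On bounded sets of $p'$, the symbol of $K$ tends to $U$ with all its derivatives. The Mott state is the constant function on the torus.

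Egorov's theorem [14] states that on a bounded time interval a compactly supported observable follows the classical flow, up to an error that vanishes with the Planck constant. At each fixed $u$, the Husimi distribution therefore converges weakly, uniformly for $\tau_Q$ in (4), to the ensemble of solutions of

$$\frac{d\theta}{du}=p,\qquad\frac{dp}{du}=-\nabla U-\frac\alpha up,\tag{15}$$

with uniformly random $\theta(0)$ and $p(0)=0$. These are the Josephson equations of Refs. [4,5] in a rescaled time, in which the ramp acts as a friction. The energy $\frac12|p|^2+U$ does not increase along them.

## 5. Equipartition without thermalization

Let $z_m(\sigma)=(\theta_m,p_m)$ be the minimum of $e$ belonging to the ground state, $m=0$, or to a metastable state. We allow $J\le J_f$ in the first case and $J\le J_0$ in the second. Put $W=e-e_m$ and $y=z-z_m$. The *well* $m$ is the component of $\{W<3W_*\}$ containing $z_m$, where $W_*$ is a small constant. In the well, $W$ is comparable to $|y|^2$, and $\chi_m=1$ if $m\ne0$.

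Stationarity gives $p_m=O(\sigma)$ and $\mathcal DW=|p|^2-|p_m|^2$. The linearized flow at $z_m$ has an invertible generator. There is thus a linear function $\ell(y)$, with coefficients $O(\sigma)$, such that

$$\{\ell,e\}=2p_m\cdot(p-p_m)+O(\sigma|y|^2).$$

Next take the virial $v=\frac12(\theta-\theta_m)\cdot(p-p_m)$. The function $|p-p_m|^2-\{v,e\}-W$ is smooth, and for every $\sigma$ it vanishes with its gradient at $y=0$. It therefore differs by $O(\sigma|y|^2)$ from its value at $\sigma=0$, which is

$$\tfrac12(\theta-\theta_m)\cdot\nabla U-U+U(\theta_m)=O(|y|^3).$$

For $m=0$ this is $O(|y|^4)$, because $U$ is even. We conclude that

$$\mathcal DW-\{v+\ell,e\}=W+R,\qquad|R|\le C\sigma W+C\begin{cases}W^2,&m=0,\\ W^{3/2},&m\ne0.\end{cases}\tag{16}$$

This identity takes the place of the equipartition principle. For $\Phi=g(W)$ in a well, with $g$ constant for $W\ge2W_*$, we always choose $x=g'(W)(v+\ell)$. Then

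$$\Gamma=g'(W)(W+R).\tag{17}$$

We take $W_*$ and $J_0$ so small that $|R|\le W$ in the wells when $J\le J_0$.

Define $f$ by $f(0)=0$, with $f'(W)=\exp[-W/(W_*-W)]$ for $W<W_*$ and $f'=0$ beyond. For $W\ge0$ we have $-f''\ge f'/W_*$, so

$$f-Wf'=-\int_0^Wtf''(t)\,dt\ge\frac{W^2f'(W)}{2W_*}.$$

For small $W_*$ this margin absorbs the term $CW^2$ in (16).

Let $\zeta$ be a smooth nonincreasing function, equal to one below $1$ and to zero above $2$. Let $\Phi_m$ equal $f(W)$ in the well $m$ and $f(W_*)$ elsewhere. Let $\Phi_-$ equal $f(W)\zeta(W/W_*)$ in the ground state well and zero elsewhere. By (16) and (17),

$$\Gamma\le(1+C\sigma)\Phi\tag{18}$$

holds for $\Phi_0$ when $J\le J_f$. It also holds for $\Phi_-$ when $J\le J_0$, since $\Gamma\le0$ where $\Phi_-$ decreases. Equation (13) then gives $d(\sigma e^{C\sigma}I)/ds\ge-C\sigma\varepsilon$. Integrating with (14), we find for either function

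$$\overline\Phi(u)\ge\left(\frac{u_1}u\right)^\alpha\left[c\,\overline\Phi(u_1)-\frac C{u_1}-Ch(u_1)\ln n\right],\tag{19}$$

with constants independent of $u_1\ge1$.

To make the bracket positive, consider a trajectory of (15) that starts in the ground state well with $0<W<W_*$. It stays there, and by uniqueness it never reaches $W=0$. Along it, $\mathcal I=f+(\alpha/u)f'v$ equals $f\,[1+O(1/u)]$, and for large $u$

$$\frac{d\mathcal I}{du}=-\frac\alpha uf'(W)(W+R)+O(W/u^2)\ge-\left(\frac\alpha u+\frac C{u^2}\right)\mathcal I .$$

Thus $\liminf u^\alpha f(W)>0$. Such trajectories have positive probability. By Fatou's lemma, the classical average of $\Phi_-$ is at least $cu_1^{-\alpha}$ for all large $u_1$, and this dominates $C/u_1$. We fix such a $u_1$, which sets the lower limit on $J$ in (4), and then take $n$ large. Section 4 and (19) yield

$$\overline{\Phi_-}\ge c\,u^{-\alpha}\qquad(u\ge u_1,\ J\le J_0).\tag{20}$$

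## 6. Escape from saddle points

For the upper bound we must show that the state cannot linger at an unstable phase configuration. In this section and the next the lattice is nondegenerate. Set

$$\Lambda=\ln n,\qquad\eta=\Lambda^{-2},\qquad\kappa=\Lambda^{-7},\qquad u_*=\Lambda^8,\qquad\sigma_*=\Lambda^{-8},\tag{21}$$

and consider the stage $u\ge u_*$, $\sigma\le\sigma_*$.

For a critical point $\theta_c$ of $U$, with value $U_c$, write $y=(\theta-\theta_c,p)$. Fix $C_1$ so that $|y|^2\le\kappa$ implies $|e-U_c|\le C_1\kappa$ at every critical point. Now let $\theta_c$ be a saddle or a maximum. Its Hessian has a lowest eigenvalue $-\omega^2<0$, with a unit eigenvector $\xi$. Let $T=C\Lambda$ be such that $\omega T\ge3\Lambda$ for all these points, and note that $\eta T\to0$. Define

$$b_c=\zeta\!\left(\frac{|y|}\eta\right)\zeta\!\left(\frac{|e-U_c|}{C_1\kappa}\right),\qquad M_c=\overline{b_c^2},\qquad j_c=\overline{\{b_c,e\}^2}.$$

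The second factor of $b_c$ has zero bracket with $e$, and $|\nabla e|\le C\eta$ on the support. Hence $\{b_c,e\}$ is bounded by a constant and is supported in the shell $\eta\le|y|\le2\eta$. We shall bound the weight $M_c$ at the saddle by the weight $j_c$ in this shell.

On an interval $[u_0,u_0+T]$ we quantize with the frozen constant $h_0=h(u_0)$. The generator is then $(h_0/h)\mathcal E$. Near $y=0$ its symbol is $\frac12|p|^2+U+O(\sigma+T/u_0)$, with all derivatives, and $\sigma+T/u_0\le\eta^3$. Write this symbol as $U_c+e_2$ plus a remainder, where $e_2$ is the quadratic part of $\frac12|p|^2+U$. Let $S$ be the remainder multiplied by $\zeta(|y|/3\eta)$. Its derivatives of order $l$ are $O(\eta^{3-l})$, so by scaling

$$\int|q|\,|\widehat{\nabla S}(q)|\,dq\le C\eta .$$

Let $\mathcal U$ be the propagator of ${\rm Op}(e_2+S)$ on $L^2(\mathbb R^{N-1})$ over this interval. Up to $O(h^\infty)$, the vector $\phi={\rm Op}(b_c)\psi$ can be regarded as a function on $\mathbb R^{N-1}$, and the two generators agree on it apart from the constant $U_c$. It solves the Schrödinger equation with the source ${\rm Op}\{b_c,e\}\psi+\tilde O(\varepsilon)$. Absorbing the constant phase into $\mathcal U$, Duhamel's formula and the Cauchy-Schwarz inequality give

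$$\|\phi(u_0+T)-\mathcal U\phi(u_0)\|^2\le2T\int_{u_0}^{u_0+T}j_c\,du+\tilde O(\varepsilon).\tag{22}$$

Put $X=\xi\cdot(\theta-\theta_c)$ and $Y=\xi\cdot p$. Let $y(t)$, with $t=u-u_0$, be the Heisenberg operators of the auxiliary dynamics. They satisfy exactly

$$\dot y=\mathsf Ly+\mathsf J\int\widehat{\nabla S}(q)\,e^{iq\cdot y(t)}dq .$$

Here $\mathsf J$ is the symplectic matrix, and $\mathsf L$ generates the flow of $e_2$, with $\|e^{t\mathsf L}\|\le Ce^{\omega t}$.

The commutators $Z(t)=[y(t),Y]/ih_0$ are bounded operators, as the Dyson series in $S$ shows, and $Z(0)=(\xi,0)$. We have $\|[e^{iq\cdot y(t)},Y]\|\le Ch_0|q|\,\|Z(t)\|$, so

$$\|Z(t)-e^{t\mathsf L}Z(0)\|\le C\eta\int_0^te^{\omega(t-t')}\|Z(t')\|\,dt' .$$

Gronwall's inequality gives $\|Z(t)\|\le Ce^{\omega t}$ for $t\le T$. Substituting this back, we obtain in operator norm

$$[X(T),Y]=ih_0\cosh(\omega T)\,[1+O(\eta T)].\tag{23}$$

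Now use

$$\arctan X=\frac12\int e^{-|q|}\,\frac{e^{iqX}-1}{iq}\,dq,\qquad[e^{iqX},Y]=iq\int_0^1e^{i\lambda qX}[X,Y]e^{i(1-\lambda)qX}d\lambda .$$

Together with (23), these give

$$[\arctan X(T),Y]=ih_0\cosh(\omega T)\left[\frac1{1+X(T)^2}+O(\eta T)\right].$$

The expectation of the left side in $\phi=\phi(u_0)$ has modulus at most $\pi\|\phi\|\,\|Y\phi\|\le C$. On the right, $h_0\cosh(\omega T)\ge cn^2$. Therefore

$$\|(1+X^2)^{-1/2}\,\mathcal U\phi(u_0)\|^2\le C\eta T\|\phi(u_0)\|^2+Cn^{-2}.\tag{24}$$

The vector $\phi(u_0+T)$ is localized in $|X|\le1$, up to $O(h^\infty)$. Multiplying it by $(1+X^2)^{-1/2}$ thus reduces its squared norm by at most a factor of two. Since $\|\phi\|^2=M_c+\tilde O(h)$, (22) and (24) imply

$$M_c(u_0+T)\le\tfrac12M_c(u_0)+CT\int_{u_0}^{u_0+T}j_c\,du+\tilde O(\varepsilon).\tag{25}$$

The measure $\sigma\,ds$ has the decreasing density $\alpha\sigma/u$ with respect to $du$. Multiply (25) by this density at $u_0+T$, integrate over $u_0$, and move the first term to the left. On the first interval use $M_c\le1$. With (14), the result is

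$$\int_{u_*}^u\sigma M_c\,ds\le C\Lambda^2\int_{u_*}^u\sigma j_c\,ds+\tilde O(\tau_Q^{-\alpha}).\tag{26}$$

## 7. Excitation energy in the Josephson regime

We first show that the state collects at the bottoms of the wells, still for $u\ge u_*$ and $\sigma\le\sigma_*$. Let $e_*=1+\sup|k|$. For a large constant $A$, define

$$F(E)=\exp\left[A\int_{-e_*}^E\sum_c\frac{dE'}{\sqrt{(E'-U_c)^2+\kappa^2}}\right],\qquad E\le e_*,\tag{27}$$

where the sum runs over all critical points. For large $A$, we have $F'\ge F$ and $F''>0$ at $e_*$. Continue $F$ as a smooth convex function that is linear beyond $e_*+1$.

The integral in (27) is $O(\ln\Lambda)$. So $F$ on bounded sets, and each of its derivatives, is bounded by a power of $\Lambda$. For $|E-U_c|\le2C_1\kappa$, the function $F$ is comparable to $F(U_c)$, and $F'$ is comparable to $F(U_c)/\kappa$.

Take $\Phi=F(e)$ outside the wells. In each well $m$, including $m=0$, take

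$$\Phi=F(e)\left[1-\zeta\!\left(\frac{e-U_m}{C_1\kappa}\right)\right].$$

Locally $\Phi$ is a function of $e$, and its derivative satisfies $\Phi'\ge\Phi F'/F$. We quantize its linear part as $F'(\infty)\mathcal E$, whose rate of change is given exactly by (11). On the support of $\beta$ we have $e\ge c/\sigma^2$, so $F'(\infty)\beta\le C\sigma^2\Phi$. By (12), the balance law (13) remains valid with errors $\tilde O(\varepsilon)$, except that now $I=[1+O(\sigma^2)]\overline\Phi+\tilde O(\varepsilon)$.

Choose $x=\lambda\,\zeta(e-e_*+1)\,\Phi'\,p\cdot\nabla U$, with a small constant $\lambda$. Then

$$\Gamma=\Phi'\left[|p|^2+\lambda\zeta\left(|\nabla U|^2-p\cdot U''p+O(\sigma)\right)\right].\tag{28}$$

Let $d$ be the distance from $z$ to the nearest point $(\theta_c,0)$. For $e\le e_*$, nondegeneracy makes the square bracket at least $cd^2-C\sigma$. There are three regions.

* **$e\ge e_*$.** Here $|p|^2\ge2(1+e-e_*)$, while convexity gives $F\le(1+e-e_*)F'$. The bracket is at least $\frac34|p|^2$, so $\Gamma\ge\frac32\Phi$.
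* **$e\le e_*$ and $d^2\ge\kappa$.** Since $\sigma\ll\kappa$, we have $\Gamma\ge c\Phi'd^2$. The nearest critical point has $|e-U_c|+\kappa\le Cd^2$, so (27) gives $\Phi'd^2\ge cA\Phi$. These two constants $c$ do not depend on $A$. For large $A$ we get $\Gamma\ge\frac32\Phi+c\Phi'd^2$. On the support of $\{b_c,e\}$, the last term is at least $cF(U_c)\eta^2/\kappa=cF(U_c)\Lambda^3$.
* **$d^2<\kappa$.** At a minimum, $\Phi=\Gamma=0$. At a saddle or a maximum, $b_c=1$ and $\Gamma-\frac32\Phi\ge-CF(U_c)$.

Together these give the pointwise inequality

$$\Gamma\ge\tfrac32\Phi+\sum_{c\ {\rm unstable}}F(U_c)\left[c\Lambda^3\{b_c,e\}^2-Cb_c^2\right].\tag{29}$$

Insert it into (13) and integrate $d(\sigma I)/ds$. Since $\Lambda^3\gg\Lambda^2$, the shell terms absorb the saddle terms by (26). Thus $\sigma I\le\sigma(u_*)I(u_*)+\tilde O(\tau_Q^{-\alpha})$.

Equation (2) gives $\langle H\rangle/n=\int_0^J\langle K\rangle\,dJ'$, so $\langle\mathcal E\rangle\le C$ at all times, and $I(u_*)=\tilde O(1)$. We obtain

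$$\overline\Phi=\tilde O(u^{-\alpha}).\tag{30}$$

Let $\Omega$ be the union of the parts $W\le3C_1\kappa$ of all the wells. Since $\Phi\ge1$ outside $\Omega$, the Husimi probability of being outside $\Omega$ is $\tilde O(u^{-\alpha})$.

Next let $\Phi_+$ equal $f(W)$ in every well and $f(W_*)$ elsewhere. By (16) and (17), its rate obeys $\Gamma\ge(1-C\sqrt\kappa)\Phi_+$ on $\Omega$, and $\Gamma\ge0$ everywhere. Hence

$$\frac{dI}{ds}\le-(1-C\sqrt\kappa)I+\tilde O(u^{-\alpha}).$$

The range of $s$ is $O(\Lambda)$ and $\sqrt\kappa\,\Lambda\to0$, so integration yields

$$\overline{\Phi_+}=\tilde O(u^{-\alpha}).\tag{31}$$

From $\sigma_*$ to $J_0^{1/2}$ we use only $dI/ds\le C\varepsilon$. Over this stage $u^{-\alpha}$ changes by a power of $\Lambda$, so (31) holds up to $J_0$.

It remains to return to the energy. Define

$$\Psi=e-e_0-\sum_{m\ne0}(e_m-e_0)\chi_m(\theta).$$

For small $J_0$ we have $e\ge e_0$ everywhere, and $e\ge e_m$ whenever $\theta$ is in the support of $\chi_m$. So $\Psi\ge0$, and $\Psi=W$ in each well. Also $\beta\le C\sigma^2\Psi$. From (7) and (12),

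$$\tfrac12\overline\Psi-Ch\le\frac{E_{\rm ph}}J\le2\overline\Psi+Ch .\tag{32}$$

Since $\Psi\ge\Phi_-$ and $h\le Cn^{-\delta}u^{-\alpha}$, (20) gives the lower bound in (9).

For the upper bound, note that $\Psi\le C\Phi_++G(p)$. Here $G\ge0$ is smooth, vanishes on a large ball containing the wells, and equals $|p|^2$ for large $|p|$. For $\sigma\le\sigma_*$, (30) bounds $\overline G$ by $\tilde O(u^{-\alpha})$. For $\sigma\ge\sigma_*$, physical states have $|p|\le C/\sigma_*$, so property 3 gives $\overline G\le C\sigma_*^{-2}(\overline{\Phi_+}+h)$. In both cases $\overline\Psi=\tilde O(u^{-\alpha})$. For $u_1\le u\le u_*$, the bound $E_{\rm ph}\le CJ$ is enough. This proves (9) for $J\le J_0$.

## 8. Excitation energy in the Rabi regime

We now let $J$ grow to an arbitrary fixed $J_f$, on any lattice. Identity (6) gives $\mathcal E-e_0\ge c\beta$ on physical states. Its classical version gives $\Phi_0\le C(e-e_0+C\beta)$. Combining these with (12),

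$$\overline{\Phi_0}\le C\left(\frac{\Delta E}J+h\right),\qquad J\le J_f .\tag{33}$$

For $J\le J_0$ we have $\overline{\Phi_0}\ge\overline{\Phi_-}\ge cu^{-\alpha}$. Applying (19) from $J_0$ onwards gives

$$\overline{\Phi_0}\big|_J\ge c\,\overline{\Phi_0}\big|_{J_0}-C\left(\frac1{\tau_Q}+\frac{\ln n}n\right),\qquad J_0\le J\le J_f .\tag{34}$$

The last term is $o(\tau_Q^{-\alpha})$. With (33), this proves (8) in the whole range (4).

Suppose now that the lattice is nondegenerate and has no metastable state. Then $\Phi_+=\Phi_0$, and (17) gives $|\Gamma|\le C\Phi_0$ up to $J_f$. Gronwall's inequality carries (31) across the bounded interval of $s$ between $J_0$ and $J_f$. We also have $\beta\le C\Phi_0$ and $e-e_0\le C\Phi_0+G$, with $\overline G$ bounded as before. Equation (12) gives $\Delta E=\tilde O(\tau_Q^{-\alpha})$, which extends (9) to $J_f$.

## 9. Vortices and persistent currents

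Let $m\ne0$ be a metastable state, with no condition on the other critical points. For $J\le J_0$ the function $\Phi_m$ has $\Gamma\ge0$, so by (13)

$$\overline{\Phi_m}(u)\le\overline{\Phi_m}(u_1)+\frac C{u_1}+Ch(u_1).$$

A positive fraction of the trajectories of (15) start in this well with $W\le W_*/2$, and they never leave it. By Section 4, $\overline{\Phi_m}(u_1)\le f(W_*)-c+o(1)$, with $c$ independent of $u_1$. Taking first $u_1$ and then $n$ large, we see that the well keeps a probability bounded below up to $J_0$. Thus $P_m\ge c$ and $\overline{\Phi_0}\ge c$. Equations (33) and (34) now prove (10). It remains to see which lattices fall into which class.

**Open chains.** On a chain, or on any tree, the phase differences $\varphi_b$ on the bonds are independent coordinates. We have $U=-\sum_bg_b\cos\varphi_b$, with $g_{ij}=2w_{ij}(\rho_i^{\rm M}\rho_j^{\rm M})^{1/2}$. The critical points have $\varphi_b\in\{0,\pi\}$. All are nondegenerate, and only $\varphi=0$ is a minimum. So (9) holds for the full excitation energy, in any trap of the form allowed in Section 2.

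**Generic weights.** On an arbitrary lattice, fix a set $\mathcal Z$ of bonds and prescribe $\varphi_b\in\{0,\pi\}$ on it. Let $\mathcal M$ be the manifold of such configurations with $\sin\varphi_b\ne0$ on all other bonds. Finitely many such manifolds cover the torus.

The forms $\sin\varphi_b\,d\varphi_b$, $b\notin\mathcal Z$, span the cotangent space of $\mathcal M$. By Sard's theorem, for almost all $(g_b)_{b\notin\mathcal Z}$ the critical points of $U|_{\mathcal M}$ are nondegenerate, and hence countable. They do not depend on the remaining weights.

At each of these points, the determinant of the full Hessian is a polynomial in $(g_b)_{b\in\mathcal Z}$. Put $g_b=t$ on a spanning forest of $\mathcal Z$ and zero on its other bonds. The leading coefficient in $t$ is then a nonzero multiple of the Hessian determinant of $U|_{\mathcal M}$. The polynomial is therefore nonzero, and almost all weights make the lattice nondegenerate. In particular, (9) holds almost surely in any dimension under arbitrarily weak hopping disorder that has a probability density.

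**Periodic lattices.** On a uniform periodic lattice of side $L\ge5$, the current state $\theta=2\pi x_1/L$ is a critical point. Its Hessian is a lattice Laplacian with positive weights, so it is metastable and (10) applies. For a ring, this is the exact quantum counterpart of the trapped winding found in Ref. [6].

**Open boxes.** In dimension $D\ge2$ the same role is played by a vortex, which is known to be pinned by the lattice [15]. Take a box of even side $L\ge4$ with half-integer coordinates. Let the $g_b$ have the symmetry of the square in $(x_1,x_2)$, which includes a centered isotropic trap.

In the sector $x_1\ge|x_2|$, fix $\theta=\pm\pi/4$ on $x_2=\pm x_1$. Minimize the energy of the sector over $|\theta|\le\pi/4$ on the remaining, free, sites. The energy is strictly convex on this set, so the minimizer is unique and odd in $x_2$.

If a free site had $\theta=\pi/4$, minimality would force the same value on all its neighbours. This would spread through the free sites to the side where $\theta=-\pi/4$, which is impossible. The value $-\pi/4$ is excluded in the same way. So all free sites are stationary.

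Extend the configuration by adding $\pi/2$ to the phase at each quarter turn. The forces on the diagonal sites cancel by reflection symmetry, so we have a critical point. Every bond has $|\varphi_b|<\pi/2$, except those of the central plaquettes, where $|\varphi_b|=\pi/2$. The Hessian is a Laplacian with weights $g_b\cos\varphi_b\ge0$, and the bonds of positive weight connect the lattice. The vortex is therefore metastable, and (10) applies.

The current state and the vortex both persist under small changes of the weights. On these lattices with weak disorder, (9) and (10) thus hold together.

## 10. Conclusion

The exponent $1/3$ of the linear quench is a property of the exact Bose-Hubbard dynamics on a finite lattice, for quench times almost up to $n^3$. It does not require thermal equilibrium. The ramp acts as a friction $1/(3u)$, a virial identity supplies the equipartition, and the uncertainty principle removes the state from the saddle points in a logarithmic time. The law is a lower bound on every lattice. Up to logarithms, it gives the whole excitation energy of an open chain and the phonon energy of a generic lattice in any dimension. Pinned vortices and currents add a term that does not vanish anywhere in this range of quench times. A ramp $J\propto t^r$ changes the exponent to $r/(r+2)$.

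Our constants depend on the lattice, so the thermodynamic limit at fixed $\tau_Q$ is not covered. In particular, the constant in (10) may be very small on the large lattices of Refs. [4,5], and (10) does not contradict their simulations. The upper bound in (9) is not proved for lattices with degenerate critical points, which exactly uniform lattices in two and three dimensions can have. We have not treated empty sites at the edge of a trap, or the low filling of the experiment [2]. Whether the logarithmic factor in (9) can be removed remains open.

## References

[1] B. Damski, Phys. Rev. Lett. **95**, 035701 (2005); W. H. Zurek, U. Dorner and P. Zoller, Phys. Rev. Lett. **95**, 105701 (2005); J. Dziarmaga, Adv. Phys. **59**, 1063 (2010).

[2] D. Chen, M. White, C. Borries and B. DeMarco, Phys. Rev. Lett. **106**, 235304 (2011).

[3] J. Dziarmaga, J. Meisner and W. H. Zurek, Phys. Rev. Lett. **101**, 115701 (2008).

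[4] J. Dziarmaga, M. Tylutki and W. H. Zurek, *Quench from Mott insulator to superfluid*, arXiv:1206.1067.

[5] M. Tylutki, J. Dziarmaga and W. H. Zurek, *Dynamics of the Mott Insulator to Superfluid quantum phase transition in the truncated Wigner approximation*, arXiv:1301.0846.

[6] J. Dziarmaga, M. Tylutki and W. H. Zurek, *A ring of BEC pools as a trap for persistent flow*, arXiv:1103.0669.

[7] S. Braun et al., Proc. Natl. Acad. Sci. USA **112**, 3641 (2015); B. Gardas, J. Dziarmaga and W. H. Zurek, arXiv:1612.05084.

[8] A. Cabot, H. Engler and S. Gadat, *On the long time behavior of second order differential equations with asymptotically small dissipation*, arXiv:0710.1107.

[9] J. Leng, E. Hickman, J. Li and X. Wu, *Quantum Hamiltonian descent*, arXiv:2303.01471.

[10] P. Bégout, J. Bolte and M. A. Jendoubi, *On damped second-order gradient systems*, arXiv:1411.8005.

[11] Y. Colin de Verdière and B. Parisse, Commun. Partial Differ. Equ. **19**, 1535 (1994); H. Christianson, *Semiclassical non-concentration near hyperbolic orbits*, arXiv:math/0602069.

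[12] C. R. Putnam, *Commutation Properties of Hilbert Space Operators and Related Topics* (Springer, 1967); E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[13] D. Sen, K. Sengupta and S. Mondal, Phys. Rev. Lett. **101**, 016806 (2008); R. Barankov and A. Polkovnikov, Phys. Rev. Lett. **101**, 076801 (2008).

[14] M. Zworski, *Semiclassical Analysis* (AMS, 2012), chapters 4, 5, 11, 13 and 14; M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), chapters 7 and 8.

[15] C. J. Lobb, D. W. Abraham and M. Tinkham, Phys. Rev. B **27**, 150 (1983).
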